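\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\renewcommand{\d}{\,{\rm d}}

\title[Localized Solutions via a Local Limit Theorem]{Localized Solutions to a Diophantine Inequality via a Local Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D75, 11P05, 11P55}

\begin{document}

\begin{abstract}
Let $\theta>2$ be a non-integer, let $\tau>0$, and let $s$ be large in terms of $\theta$. Bhargava recently showed that the solubility of $|x_1^\theta+\cdots+x_s^\theta-R|<\tau$ for all large $R$, in integers within $c\sqrt X$ of $X=(R/s)^{1/\theta}$, has a sharp threshold at $c=(\lfloor s/2\rfloor(\theta-1))^{-1/2}$. We give a short proof. After rescaling, the count follows by dominated convergence from one mean value estimate and one pointwise estimate. Our arguments also give an asymptotic formula and decide what happens at the threshold itself.
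\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Bhargava \cite{B1} on sums of non-integral powers of almost equal integers. Throughout, $\theta>2$ is a real number that is not an integer, $\tau$ is positive, and $s\ge2$ is an integer. Given a large real number $R$, put $X=(R/s)^{1/\theta}$, and let $N_{s,\theta}^\tau(R,Y)$ count the integer tuples $(x_1,\ldots,x_s)$ with
\begin{equation}\label{eq:main}
|x_1^\theta+\cdots+x_s^\theta-R|<\tau,\qquad X-Y<x_i\le X+Y\quad(1\le i\le s).
\end{equation}
We always take $Y=c\sqrt X$ with $c>0$ fixed, and we write
\[
n=\lfloor s/2\rfloor,\qquad \omega=(n(\theta-1))^{-1/2}.
\]
When $c$ exceeds $\omega$, solutions are plentiful.

\begin{theorem}\label{thm:pos}
Suppose that $s\ge\lceil2\theta\rceil(\lceil2\theta\rceil-1)+1$ and $c>\omega$. Then for all sufficiently large $R$,
\[
N_{s,\theta}^\tau(R,Y)\gg_{s,\theta,c}\tau X^{1-\theta}Y^{s-1}.
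\]
\end{theorem}

This contains \cite[Theorem 1]{B1}, where $s\ge(\lfloor2\theta\rfloor+1)(\lfloor2\theta\rfloor+2)+1$ is assumed. There the dependence of the implied constant on the fixed number $c$ is not displayed; we show at the end of Section \ref{sec:main} that it cannot be avoided as $c$ approaches $\omega$. The model for such results is Daemen's lower bound \cite{D1} in Waring's problem.

For all other $c$ the conclusion fails.

\begin{theorem}\label{thm:neg}
Suppose that $s\ge2$ and $c\le\omega$. Then there are arbitrarily large real numbers $R$ with $N_{s,\theta}^\tau(R,Y)=0$.
\end{theorem}

For $c<\omega$ this is \cite[Theorem 2]{B1}, which adapts an argument of Wright \cite{Wright}. The case $c=\omega$ was left open in \cite{B1}.

That paper also asks for an asymptotic formula at the scale $Y=c\sqrt X$. For integer exponents, Daemen \cite{D2} obtained one when $Y$ is larger by a power of $\log X$. Our route to Theorem \ref{thm:pos} passes through such a formula. Let $p(a,v)$ be the density of the image of Lebesgue measure on $[-1,1]^s$ under the map $\boldsymbol\gamma\mapsto(\sum\gamma_i,\sum\gamma_i^2)$. For the values of $s$ in Theorem \ref{thm:pos}, we shall see that $p$ may be taken continuous. Put
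\[
\rho(v)=p(0,v),\qquad \kappa=\frac{2}{(\theta-1)c^2}=\frac{2n\omega^2}{c^2},\qquad \Psi(w)=\kappa\sum_{u\in w+\mathbb Z}\rho(\kappa u).
\]

\begin{theorem}\label{thm:asy}
Suppose that $s\ge\lceil2\theta\rceil(\lceil2\theta\rceil-1)+1$ and $c>0$. Then as $R\to\infty$,
\[
N_{s,\theta}^\tau(R,Y)=\frac{2\tau}{\theta}\big(\Psi(sX)+o(1)\big)X^{1-\theta}Y^{s-1}.
\]
\end{theorem}

The formula explains the threshold. The function $\rho$ is positive exactly on $(0,2n)$, so $\Psi(w)>0$ exactly when $w+\mathbb Z$ meets $(0,c^2/\omega^2)$. This happens for every $w$ if and only if $c>\omega$.

We now compare the two proofs. In \cite{B1}, Freeman's form \cite{Freeman} of the Davenport--Heilbronn method is used, with major, minor and trivial arcs. The major arcs require truncated Poisson summation, bounds for oscillatory integrals, and a chain of approximations leading to a singular integral. That integral still varies with $R$, and it is bounded below using the Implicit Function Theorem and a further truncation argument. None of these steps is needed here. We treat \eqref{eq:main} as a local limit problem for a fixed number of summands. A test function with compactly supported Fourier transform leaves no trivial arcs. A single pointwise bound, valid at every remaining frequency, lets us pass to the limit under the integral sign. The limit does not depend on $R$, and its positivity is visible in polar coordinates. The combination of such test functions with dominated convergence is borrowed from probability theory; see Stone \cite{Stone} and Breiman \cite[\S10.4]{Breiman}.

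Several ideas are retained from earlier work. Fixing the value of $\sum x_i$ follows \cite{D1,B1}. Lemma \ref{lem:mean} is a condensed form of \cite[Lemmas 4.1--4.3]{B1}, whose method is due to Arkhipov and Zhitkov \cite{AZ} and was developed by Poulias \cite{Poulias}. The choice of derivative in Lemma \ref{lem:weyl} is essentially that of \cite[Lemma 4.5]{B1}. Like \cite{B1}, we rely on Vinogradov's mean value theorem and van der Corput's derivative test. These, and Selberg's approximations to an interval, are the only results we quote beyond basic analysis. We have not tried to minimize $s$. For large $\theta$, Bhargava \cite{B2} notes that a more elaborate mean value argument gives solutions once $s\ge\theta^2+9\theta^{3/2}+1$.

We write $e(x)=e^{2\pi ix}$, $\widehat K(\alpha)=\int K(v)e(-\alpha v)\d v$ and $b=\theta(\theta-1)/2$, and $\chi_S$ is the indicator function of $S$. Unless we say otherwise, implied constants may depend on every parameter that is held fixed as $R\to\infty$. Section \ref{sec:neg} proves Theorem \ref{thm:neg}. Section \ref{sec:prelim} expresses the count as a Fourier integral, Section \ref{sec:bounds} finds the limit of the integrand, and Section \ref{sec:main} deduces Theorems \ref{thm:asy} and \ref{thm:pos}.

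\section{Proof of Theorem \ref{thm:neg}}\label{sec:neg}

We place $R$ just below $sM^\theta$, so that convexity forces $\sum x_i<sM$, and then count signs as in \cite[Section 2]{B1}. For every large integer $Z$ there is an integer $M$ with
\begin{equation}\label{eq:M}
Z+\tfrac12\le\omega\sqrt M\le Z+\tfrac34,
\end{equation}
since consecutive values of $\omega\sqrt M$ differ by $o(1)$. It therefore suffices to prove the following.

\begin{lemma}
Let $c\le\omega$, let $Z$ and $M$ be large integers satisfying \eqref{eq:M}, and let $R=sM^\theta-\tau$. Then \eqref{eq:main} has no solution.
\end{lemma}

\begin{proof}
We have $X=M-o(1)$ and $Y\le Z+3/4$. So if the integers $x_i$ lie in $(X-Y,X+Y]$, then $z_i=x_i-M$ satisfies $|z_i|\le Z$. The function $g(z)=(M+z)^\theta-M^\theta-\theta M^{\theta-1}z$ is convex and non-negative, with $g(0)=0$. Writing $m=-\sum z_i$, we have
\[
\sum x_i^\theta-R=\tau-\theta M^{\theta-1}m+\sum g(z_i).
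\]
If $m\le0$, this is at least $\tau$.

Let $m\ge1$. Denote the sum of the positive $z_i$ by $P$, so that the negative ones sum to $-(P+m)$. Either at most $n$ of the $z_i$ are positive or at most $n$ are negative, and in both cases $P\le nZ$. By convexity, and then Taylor's theorem with $Z^2\asymp M$,
\begin{align*}
\sum g(z_i)&\le P\frac{g(Z)}Z+(P+m)\frac{g(-Z)}Z\le m\Big(n\big(g(Z)+g(-Z)\big)+\frac{g(-Z)}Z\Big)\\
&=mbM^{\theta-2}\big(2nZ^2+Z+O(1)\big).
\end{align*}
On the other hand $\theta=2nb\omega^2$, so \eqref{eq:M} gives $\theta M^{\theta-1}\ge2nbM^{\theta-2}(Z^2+Z)$. Hence
\[
\sum x_i^\theta-R\le\tau-mbM^{\theta-2}\big((2n-1)Z+O(1)\big)<-\tau.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:pos} and \ref{thm:asy}: Preliminaries and Rescaling}\label{sec:prelim}

From now on $c>0$ is arbitrary, and
\[
k=\lceil2\theta\rceil-1,\qquad t=k(k+1)/2,\qquad s\ge2t+1.
\]
In particular $k\ge4$ and $s>6$. Let $I$ be the set of integers in $(X-Y,X+Y]$, and put
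\[
G(y)=(X+y)^\theta-X^\theta-\theta X^{\theta-1}y,\qquad L=bX^{\theta-2}Y^2.
\]
Then $L\asymp Y^{2\theta-2}$ and $\kappa L=\theta X^{\theta-1}$. For $|y|\le Y$ and each fixed $j\ge2$,
\begin{equation}\label{eq:G}
\frac{G(y)}L=\Big(\frac yY\Big)^2+O\Big(\frac1Y\Big),\qquad \frac{G'(y)}L\ll\frac1Y,\qquad \frac{|G^{(j)}(y)|}L\asymp Y^{2-2j}.
\end{equation}
The last relation uses $\theta\notin\mathbb Z$.

Given $\mathbf x\in I^s$, write $y_i=x_i-X$ and $u=-\sum y_i$. Then $u\in sX+\mathbb Z$ and
\[
\sum x_i^\theta-R=\sum G(y_i)-\kappa Lu.
\]
By \eqref{eq:G}, when $R$ is large every solution of \eqref{eq:main} has $u$ in the set
\[
U=\{u\in sX+\mathbb Z:-1\le\kappa u\le s+1\}.
\]
Both the cardinality of $U$ and its elements are $O(1)$. Let $N(u)$ be the number of solutions with a given value of $u$. We detect the inequality with Selberg's functions.

\begin{lemma}\label{lem:kernel}
For each $\Delta>0$ there are continuous integrable functions $K_\pm$ such that $K_-\le\chi_{(-\tau,\tau)}\le K_+$, the transforms $\widehat K_\pm$ vanish outside $[-\Delta,\Delta]$, and $\widehat K_\pm(0)=2\tau\pm1/\Delta$.
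\end{lemma}

\begin{proof}
See \cite{Vaaler} or \cite[Appendix E.1]{MV}.
\end{proof}

For Theorem \ref{thm:pos} alone it would be enough to use the minorant with $\Delta=1/\tau$, which is $K_-(\tau v)=\sin^2(\pi v)/(\pi^2v^2(1-v^2))$.

Fix $\Delta$, let $D=[-Y/2,Y/2]\times[-\Delta L,\Delta L]$, and for $\xi=(\xi_1,\xi_2)\in\mathbb R^2$ define
\[
\varphi(\xi)=\frac1Y\sum_{x\in I}e\Big(\xi_1\frac{x-X}Y+\xi_2\frac{G(x-X)}L\Big),\qquad
\Phi(\xi)=\int_{-1}^1e(\xi_1\gamma+\xi_2\gamma^2)\d\gamma.
\]
Clearly $\varphi\ll1$. By \eqref{eq:G}, $\varphi(\xi)$ differs by $o(1)$ from a Riemann sum of mesh $1/Y$ for $\Phi(\xi)$. Thus $\varphi(\xi)\to\Phi(\xi)$ for each fixed $\xi$ as $R\to\infty$.

For $u\in U$, let $H_\pm(u)$ be the sum of $K_\pm(\sum G(y_i)-\kappa Lu)$ over those $\mathbf x\in I^s$ with $\sum y_i=-u$. Then
\begin{equation}\label{eq:sandwich}
H_-(u)\le N(u)\le H_+(u).
\end{equation}
Since $u+\sum y_i$ is always an integer, we can detect its vanishing by $\int_{-1/2}^{1/2}e(\beta(u+\sum y_i))\d\beta$. Inserting $K_\pm(v)=\int_{-\Delta}^\Delta\widehat K_\pm(\alpha)e(\alpha v)\d\alpha$ and substituting $\xi=(Y\beta,L\alpha)$, we obtain
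\begin{equation}\label{eq:fourier}
H_\pm(u)=\frac{Y^{s-1}}L\int_D\varphi(\xi)^s\,e(-\kappa u\xi_2)\,e(u\xi_1/Y)\,\widehat K_\pm(\xi_2/L)\d\xi.
\end{equation}

\section{Exponential Sum Bounds}\label{sec:bounds}

\subsection{A Mean Value Estimate}
We use Vinogradov's mean value theorem at the critical exponent.

\begin{lemma}\label{lem:vmvt}
Let $t=k(k+1)/2$, $P\ge1$ and $\epsilon>0$. Uniformly in $\mathbf h\in\mathbb Z^k$, the system
\begin{equation}\label{eq:vino}
\sum_{i=1}^t(z_i^j-z_{t+i}^j)=h_j\qquad(1\le j\le k)
\end{equation}
has $O_{k,\epsilon}(P^{t+\epsilon})$ solutions in integers $1\le z_i\le P$.
\end{lemma}

\begin{proof}
For $\mathbf h=\mathbf 0$ this is \cite[Theorem 1.1]{BDG}; see also \cite{Wooley}. By orthogonality and the triangle inequality, no other $\mathbf h$ has more solutions.
\end{proof}

\begin{lemma}\label{lem:mean}
For every $\epsilon>0$ we have $\int_D|\varphi(\xi)|^{2t}\d\xi\ll Y^\epsilon$.
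\end{lemma}

\begin{proof}
Substitute $\xi=(Y\beta,L\alpha)$, insert the weight $\big(\frac{\sin(\pi\alpha/2\Delta)}{\pi\alpha/2\Delta}\big)^2$, and extend the integral over $\alpha$ to $\mathbb R$. The weight is $\gg1$ on $[-\Delta,\Delta]$, and its Fourier transform is $2\Delta\max\{0,1-2\Delta|v|\}$. Expanding $|\varphi|^{2t}$ and using $YL\asymp Y^{2\theta-1}$, we get
\begin{equation}\label{eq:V}
\int_D|\varphi|^{2t}\ll Y^{2\theta-1-2t}\,V,
\end{equation}
where $V$ counts the $\mathbf x\in I^{2t}$ with
\[
\sum_{i=1}^t(x_i-x_{t+i})=0,\qquad\Big|\sum_{i=1}^t(x_i^\theta-x_{t+i}^\theta)\Big|\le\frac1{2\Delta}.
\]
For such $\mathbf x$, put $M=\lfloor X-Y\rfloor$ and $z_i=x_i-M\in[1,2Y+1]$, and define $\mathbf h$ by \eqref{eq:vino}. Then $h_1=0$ and $h_j\ll Y^j$. Expand $(M+z_i)^\theta$ to degree $k$. As $M\asymp Y^2$, the remainder is $\ll Y^{2\theta-k-1}\le1$, and so
\[
\sum_{j=2}^k\binom\theta jM^{\theta-j}h_j\ll1.
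\]
No binomial coefficient here vanishes. Hence, once $h_1,\ldots,h_{j-1}$ are known, $h_j$ is confined to an interval of length
\[
\ll M^{j-\theta}+\sum_{j<i\le k}M^{j-i}Y^i\ll Y^{2j-2\theta}+\sum_{j<i\le k}Y^{2j-i}.
\]
For $2\le j<k$ this is $O(Y^{j-1})$, because $j<2\theta-1$. For $j=k$ it is $Y^{2k-2\theta}$, which exceeds $1$. The number of possible $\mathbf h$ is therefore
\[
\ll Y^{1+2+\cdots+(k-2)}\,Y^{2k-2\theta}=Y^{t+1-2\theta}.
\]
Lemma \ref{lem:vmvt} now gives $V\ll Y^{2t+1-2\theta+\epsilon}$, and we conclude by \eqref{eq:V}.
\end{proof}

\subsection{A Pointwise Estimate}
We recall van der Corput's derivative test.

\begin{lemma}\label{lem:vdc}
Let $j\ge2$, and let $F$ be a real function with $j$ continuous derivatives on an interval of length $P\ge1$, where $0<\lambda\le|F^{(j)}|\le A\lambda$. Then, summing over the integers in this interval,
\[
\sum_xe(F(x))\ll_{j,A}P\lambda^{1/(2^j-2)}+P^{1-4/2^j}\lambda^{-1/(2^j-2)}.
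\]
\end{lemma}

\begin{proof}
See \cite[Theorems 5.9, 5.11 and 5.13]{Titchmarsh}.
\end{proof}

\begin{lemma}\label{lem:weyl}
Let $\sigma=2^{-\lceil\theta\rceil-2}$. Uniformly for $\xi\in D$,
\[
\varphi(\xi)\ll(1+|\xi|)^{-1/3}+Y^{-\sigma}.
\]
\end{lemma}

\begin{proof}
We may assume that $|\xi|\ge8$. Suppose first that $|\xi_2|\le|\xi|^{2/3}$, so that $|\xi_1|\ge|\xi|/2$. Since $|\xi_1|/Y\le1/2$, the partial sums of the geometric progression $e(\xi_1x/Y)$ are $O(Y/|\xi_1|)$. By \eqref{eq:G}, the total variation of $e(\xi_2G(y)/L)$ on $[-Y,Y]$ is $O(|\xi_2|)$. Partial summation gives $\varphi(\xi)\ll(1+|\xi_2|)/|\xi_1|\ll|\xi|^{-1/3}$.

Suppose instead that $|\xi_2|>|\xi|^{2/3}$. By \eqref{eq:G}, for $j\ge2$ the $j$th derivative of the phase in $\varphi$ has size $\asymp\lambda_j$, where $\lambda_j=|\xi_2|Y^{2-2j}$. Take the least $j\ge2$ with $\lambda_j\le Y^{-1/2}$. On $D$ we have $\lambda_j\ll Y^{2\theta-2j}$, so $j\le\lceil\theta\rceil+1$. Lemma \ref{lem:vdc} gives
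\[
\varphi(\xi)\ll\lambda_j^{1/(2^j-2)}+Y^{-4/2^j}\lambda_j^{-1/(2^j-2)}.
\]
The first term is at most $Y^{-1/2^{j+1}}\le Y^{-\sigma}$. If $j=2$, the second term equals $|\xi_2|^{-1/2}\le|\xi|^{-1/3}$. If $j\ge3$, then $\lambda_j=\lambda_{j-1}Y^{-2}>Y^{-5/2}$ and $2^j-2\ge\frac34\cdot2^j$, so the second term is at most $Y^{(-4+10/3)/2^j}\le Y^{-\sigma}$.
\end{proof}

\subsection{Passage to the Limit}
The two estimates upgrade the pointwise convergence of $\varphi^s$ to convergence in $L^1$.

\begin{lemma}\label{lem:limit}
The function $\Phi^s$ is integrable, and $\chi_D\varphi^s\to\Phi^s$ in $L^1(\mathbb R^2)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $B$ be the disc $|\xi|\le Y^\sigma$, which lies in $D$ for large $R$. Lemma \ref{lem:weyl} gives $\chi_B\varphi^s\ll(1+|\xi|)^{-s/3}$, and this majorant is integrable because $s>6$. By dominated convergence, $\Phi^s$ is integrable and $\chi_B\varphi^s\to\Phi^s$ in $L^1$. On $D\setminus B$ the same lemma gives $\varphi\ll Y^{-\sigma/3}$. As $s\ge2t+1$, Lemma \ref{lem:mean} with $\epsilon=\sigma/6$ yields
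\[
\int_{D\setminus B}|\varphi|^s\ll Y^{-\sigma/3}\int_D|\varphi|^{2t}\ll Y^{-\sigma/6}.\qedhere
\]
\end{proof}

\section{The Main Term}\label{sec:main}

The image measure that defines $p$ has characteristic function $\Phi^s$, which is integrable. By Fourier inversion it has the continuous density
\begin{equation}\label{eq:p}
p(a,v)=\int_{\mathbb R^2}\Phi(\xi)^se(-a\xi_1-v\xi_2)\d\xi.
\end{equation}

\begin{lemma}\label{lem:rho}
The function $\rho(v)=p(0,v)$ is positive for $0<v<2n$ and zero elsewhere.
\end{lemma}

\begin{proof}
Let $\boldsymbol\gamma\in[-1,1]^s$ have sum $a$. Either its positive or its negative coordinates number at most $n$, so $0\le\sum\gamma_i^2\le\sum|\gamma_i|\le2n+|a|$. Thus $p(a,v)=0$ when $v<0$ or $v>2n+|a|$, and by continuity $\rho$ vanishes outside $(0,2n)$.

Let $S$ be the unit sphere of the hyperplane $\sum\gamma_i=0$, and let $\mathbf 1=(1,\ldots,1)$. Write $\boldsymbol\gamma=(a/s)\mathbf 1+r\boldsymbol\eta$ with $r>0$ and $\boldsymbol\eta\in S$. Then $v=\sum\gamma_i^2=a^2/s+r^2$, and the volume element is $\frac1{2\sqrt s}r^{s-3}\d a\d v\d\boldsymbol\eta$. So for almost all $(a,v)$ with $v>a^2/s$,
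\[
p(a,v)=\frac{r^{s-3}}{2\sqrt s}\,\operatorname{area}\big\{\boldsymbol\eta\in S:(a/s)\mathbf 1+r\boldsymbol\eta\in[-1,1]^s\big\},\qquad r=\sqrt{v-a^2/s}.
\]
Choose $\boldsymbol\eta_0\in S$ with $n$ coordinates equal to $(2n)^{-1/2}$, another $n$ equal to $-(2n)^{-1/2}$, and one equal to $0$ if $s$ is odd. If $0<v_0<2n$, then $\sqrt{v_0}\,\boldsymbol\eta_0$ lies in the open cube. For all $(a,v)$ near $(0,v_0)$, the set above therefore contains a fixed cap around $\boldsymbol\eta_0$. Hence $p$ exceeds a positive constant almost everywhere near $(0,v_0)$, and $\rho(v_0)>0$ by continuity.
\end{proof}

It follows that the sum defining $\Psi$ is locally finite, so $\Psi$ is continuous with period $1$. Moreover, every non-zero term of $\Psi(sX)$ has $u\in U$.

\begin{proof}[Proof of Theorem \ref{thm:asy}]
In \eqref{eq:fourier}, Lemma \ref{lem:limit} allows us to replace $\chi_D\varphi^s$ by $\Phi^s$, changing the integral by $o(1)$. The factor $e(u\xi_1/Y)\widehat K_\pm(\xi_2/L)$ is bounded, and for each fixed $\xi$ it tends to $\widehat K_\pm(0)$, uniformly for bounded $u$. By dominated convergence and \eqref{eq:p},
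\[
H_\pm(u)=\frac{Y^{s-1}}L\big((2\tau\pm1/\Delta)\rho(\kappa u)+o(1)\big)
\]
uniformly for $u\in U$. Summing \eqref{eq:sandwich} over $U$ and recalling that $\kappa L=\theta X^{\theta-1}$, we find that
\[
\big|\theta X^{\theta-1}Y^{1-s}N_{s,\theta}^\tau(R,Y)-2\tau\Psi(sX)\big|\le\Delta^{-1}\max\Psi+o(1).
\]
The left side does not involve $\Delta$. Let $R\to\infty$ and then $\Delta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Lemma \ref{lem:rho}, $\rho(\kappa u)>0$ for $0<u<c^2/\omega^2$. When $c>\omega$, this interval has length greater than $1$ and so meets every coset $w+\mathbb Z$. The continuous periodic function $\Psi$ then has a positive minimum, which depends only on $s$, $\theta$ and $c$. Theorem \ref{thm:asy} gives
\[
N_{s,\theta}^\tau(R,Y)\ge\theta^{-1}(\min\Psi)\,\tau X^{1-\theta}Y^{s-1}
\]
for all large $R$.
\end{proof}

We close with the dependence of this constant on $c$. As $c\to\infty$, the Riemann sum $\Psi(w)$ tends to $\int\rho>0$ uniformly in $w$. Since $\Psi$ is jointly continuous in $c$ and $w$, one constant therefore serves for all $c\ge c_0$, whenever $c_0>\omega$. No constant serves for all $c>\omega$. Indeed, for $\omega<c<\sqrt2\,\omega$ and $sX\in\mathbb Z$ we have $\Psi(sX)=\kappa\rho(\kappa)$, and this tends to $2n\rho(2n)=0$ as $c$ decreases to $\omega$.

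\end{document}
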